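\documentclass{amsart}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\allowdisplaybreaks \numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\I}{\mathcal I}
\newcommand{\OO}{\mathcal O}
\newcommand{\RS}{\mathcal R}
\newcommand{\Lloc}{\mathbf L^1_{\rm loc}}

\begin{document}

\title[On the vanishing buffer limit at a junction]
{On the vanishing buffer limit for conservation law models at a junction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35L65, 35R02, 76A30}
\keywords{Conservation laws, traffic models, junctions, buffers, flux-traces, singular limits.}

\begin{abstract}
We study the Bressan--Nguyen model of traffic at a junction with a buffer, as the size of the buffer tends to zero. Bressan and Nordli showed that, for data which are constant on each road, the limit is described by a Riemann solver. We treat arbitrary measurable data and any number of roads. When the turning fractions are positive, the flux-traces are strongly compact in $\mathbf L^1$ and every limit point obeys that solver. When some fractions vanish, the same holds outside an explicit resonant set of times, on which it can fail. For positive fractions the whole family converges at every merge and diverge. For analytic fluxes it also converges for piecewise analytic densities with piecewise constant positive fractions, and for generic data. Finally, we construct $\mathbf C^\infty$ data, at a junction with two incoming and two outgoing roads, for which the vanishing buffer limit does not exist.
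\end{abstract}

\maketitle

\section{Introduction}

Macroscopic models of traffic on a network describe each road by the conservation law of Lighthill, Whitham and Richards~\cite{LW,Ri} and couple the roads by a rule at each junction. Two kinds of rule are in use. A Riemann solver gives the fluxes through the junction as a function of the adjacent densities. A buffer model gives the junction an internal state, namely the cars waiting inside it. This paper concerns the passage from the second description to the first.

\subsection*{Setting of the problem}
Take a node at $x=0$ with incoming roads $I_i=(-\infty,0)$, $i\in\I=\{1,\dots,m\}$, and outgoing roads $I_j=(0,+\infty)$, $j\in\OO=\{m+1,\dots,m+n\}$. The densities solve
\begin{equation}\label{claw}
\partial_tu_\ell+\partial_xf_\ell(u_\ell)=0,\qquad u_\ell(0,\cdot)=\overline u_\ell,\qquad \ell\in\I\cup\OO.
\end{equation}
Each $f_\ell$ is concave and attains its maximum $F_\ell$ at a density $\theta_\ell$. The \emph{flux-traces} and the cumulative fluxes are
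\[
g_\ell(t)\doteq f_\ell(u_\ell(t,0)),\qquad N_\ell(t)\doteq\int_0^tg_\ell(\tau)\,d\tau .
\]
The largest fluxes that the roads can send or receive are
\[
\omega_i(t)\doteq f_i(\min\{u_i(t,0),\theta_i\}),\qquad
\omega_j(t)\doteq f_j(\max\{u_j(t,0),\theta_j\}).
\]
Label a car on $I_i$ by the amount $z\ge0$ of traffic initially between it and the node. Let $a_{ji}(z)$ be the fraction of the cars with label $z$ that turn into $I_j$. The distribution matrix at time $t$ is then
\[
A(t)\doteq\big(a_{ji}(N_i(t))\big)_{j,i}.
\]
This is the Lagrangian form of the statement that drivers carry their preferences with them.

In the single buffer model of Bressan and Nguyen~\cite{BN1}, a quantity $q_j\geq 0$ of cars waits inside the junction to enter $I_j$. New cars are admitted at a rate proportional to the free space. Given priorities $c_i>0$ and a buffer of size $\eps M$, the coupling conditions, scaled as in~\cite{BNo}, are
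\begin{equation}\label{buffer}
\begin{aligned}
g_i&=\min\{\omega_i,c_is\}, &\qquad s&\doteq M-\frac1\eps\sum_{j\in\OO}q_j,\\
\dot q_j&=p_j-g_j, & p_j&\doteq\sum_{i\in\I}a_{ji}(N_i)\,g_i,\\
g_j&=\omega_j\quad\text{if }q_j>0, & g_j&=\min\{\omega_j,p_j\}\quad\text{if }q_j=0 .
\end{aligned}
\end{equation}

\subsection*{Review of the literature}
Riemann solvers at junctions go back to~\cite{HR,CGP}. The corresponding Cauchy problems are usually solved by front tracking, through bounds on the variation of the flux~\cite{GP}. Bressan and Yu~\cite{BY} showed that, with variable turning fractions, such bounds can fail and solutions need not be unique. Buffers were studied in~\cite{HLM,GG}. The model~\eqref{buffer} is well posed for all bounded measurable data~\cite{BN1}, and buffer models underlie the existence of optima and equilibria on networks proved in~\cite{BN2}.

The closest earlier work is by Bressan and Nordli~\cite{BNo}. They identified the limit $\eps\to0$ when the densities and the turning fractions are constant on each road. They also pointed out that the counterexamples of~\cite{BY} apply to their limit solver. We know of no convergence result for other data. A solver of the same form was studied in~\cite{DGP}, by front tracking, for at most two incoming and two outgoing roads.

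\subsection*{The limit Riemann solver}
Given $\omega\in\prod_\ell[0,F_\ell]$ and a distribution matrix $A=(a_{ji})$, set
\[
\overline s\doteq\max\Big\{s\in[0,M]\ :\ \sum_{i}a_{ji}\min\{\omega_i,c_is\}\le\omega_j\quad\forall\,j\in\OO\Big\}.
\]
The solver of~\cite{BNo} is
\[
\RS_i(\omega,A)\doteq\min\{\omega_i,c_i\overline s\},\qquad
\RS_j(\omega,A)\doteq\sum_ia_{ji}\RS_i(\omega,A).
\]
Observe that
\begin{equation}\label{binding}
\overline s<M\quad\Longrightarrow\quad \RS_j(\omega,A)=\omega_j\ \text{ for some }j\in\OO.
\end{equation}
The associated coupling condition is
\begin{equation}\label{LRS}
g(t)=\RS(\omega(t),A(t)).
\end{equation}
For general data, the solutions $u^\eps$ of~\eqref{claw}--\eqref{buffer} raise two questions.
\begin{itemize}
\item[{\bf (I)}] Do the limit points of $u^\eps$ satisfy~\eqref{LRS}?
\item[{\bf (II)}] Does the whole family converge? In other words, does the buffer select a solution, as viscosity does on the line?
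\end{itemize}

\subsection*{Our approach and main results}
We start from an idea of Ancona, Cesaroni, Coclite and Garavello~\cite{ACCG}. They identify a solution at a junction with its flux-traces, because the traces of the densities are unstable. They obtain compactness from Helly's theorem, in a class of flux-traces with bounded variation, and pass to the limit with the divergence theorem.

No bound on the variation is available for $g^\eps$. We apply Helly's theorem instead to the flux-traces that the roads would produce if the junction offered no resistance. We then transfer this compactness to $g^\eps$ by a one-sided argument: the free space $s$ cannot stay below its equilibrium value, and conservation of cars turns this lower bound into strong convergence. The results are as follows.
\begin{itemize}
\item The answer to {\bf (I)} is positive for all measurable data with $a_{ji}>0$, and the flux-traces converge strongly along subsequences (Theorem~\ref{thm:main}). For general $a_{ji}\geq0$ this holds outside a resonant set of times, which cannot be ignored (Remark~\ref{rem:res}). The result extends to networks with constant distribution matrices (Corollary~\ref{cor:net}).
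\item For $a_{ji}>0$, the answer to {\bf (II)} is positive if $m=1$ or $n=1$. For analytic fluxes it is also positive for piecewise analytic densities with piecewise constant $a_{ji}>0$ (Theorem~\ref{thm:conv}), and for generic data (Corollary~\ref{cor:gen}).
\item The answer to {\bf (II)} is negative in general. It fails for $m=n=2$, a quadratic flux, a constant positive matrix, empty initial buffers and $\mathbf C^\infty$ densities (Theorem~\ref{thm:non}).
\end{itemize}

The description of a road by cumulative fluxes is due to Newell~\cite{Ne} and is used in~\cite{BN1,HPS,Jin}. The amplification mechanism behind Theorem~\ref{thm:non} is that of Mandelbaum's example for the Skorokhod problem; see~\cite{Ba}. A similar contrast between analytic and smooth data occurs in unilateral mechanics~\cite{Bal}. We do not obtain convergence rates, and we do not treat the multiple buffer model of~\cite{BN1}.

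\subsection*{Organization of the paper}
Section~\ref{sec:prel} expresses the problem in terms of flux-traces. Section~\ref{sec:lim} contains the compactness and convergence theorems. Section~\ref{sec:ex} constructs the data for which there is no limit.

\section{Preliminaries}\label{sec:prel}

\subsection{The Cauchy problem at a junction}
We assume throughout:
\begin{itemize}
\item[{\bf (A)}] $f_\ell\in\mathbf C^2([0,u_\ell^{max}])$, $f_\ell''<0$, $f_\ell(0)=f_\ell(u^{max}_\ell)=0$, and $c_iM>F_i$ for all $i\in\I$.
\end{itemize}
Set $\Lambda\doteq\max_\ell\|f_\ell'\|_\infty$. A \emph{datum} is a pair $(\overline u,a)$, where the $\overline u_\ell:I_\ell\to[0,u^{max}_\ell]$ are measurable and the $a_{ji}:[0,+\infty)\to[0,1]$ are Borel with $\sum_ja_{ji}=1$. We call $a$ \emph{positive} if $a_{ji}(z)>0$ for all $j,i,z$. No uniform lower bound is required.

\begin{definition}
An \emph{entropy solution} of~\eqref{claw} is a family of functions $u_\ell\in\mathbf C([0,+\infty);\Lloc(I_\ell))$, with values in $[0,u_\ell^{max}]$, that take the initial data and satisfy Kru\v zkov's inequalities in $(0,+\infty)\times I_\ell$.

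It is an \emph{$\eps$-solution} if~\eqref{buffer} holds for a.e.\ $t$, for some Lipschitz functions $q_j\ge0$ with $\sum_jq_j\le\eps M$. It is an \emph{$\RS$-solution} if~\eqref{LRS} holds for a.e.\ $t$.
\end{definition}

By~\cite{BN1}, for every $\eps>0$, every datum and all initial queues with $\sum_jq_j(0)<\eps M$, there is a unique global $\eps$-solution.

The substitution $u\mapsto u^{max}-u(t,-x)$, $f\mapsto f(u^{max}-\cdot)$ turns an outgoing road into an incoming one and preserves $g$ and $\omega$. We therefore state the standard properties of entropy solutions for an incoming road, omitting the index.

The trace $u(\cdot,0)$ exists as a strong limit in $\Lloc$~\cite{Va,Pa}. Ole\u{\i}nik's estimate bounds $u(t,\cdot)$ in $\mathbf{BV}_{\rm loc}$, uniformly on compact subsets of the open quadrant and independently of the solution. Minimal backward characteristics are straight lines along which $u$ is constant~\cite{Da}. The divergence theorem gives, for a.e.\ $x<0$,
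\begin{equation}\label{div}
N(t)=\int_0^tf(u(\tau,x))\,d\tau+\int_x^0\big(\overline u(y)-u(t,y)\big)\,dy .
\end{equation}
Finally, Kru\v zkov's inequality for two solutions $u,\widetilde u$ gives
\begin{equation}\label{L1}
\int_{-R}^0|u-\widetilde u|(t,x)\,dx\le\int_{-R-\Lambda t}^0|u-\widetilde u|(0,x)\,dx+\int_0^t|g-\widetilde g|\,d\tau .
\end{equation}
Thus a solution is determined by its initial datum and its flux-traces.

\subsection{Free flux-traces}
For an incoming road define
\begin{equation}\label{V}
V(t)\doteq\min_{y\ge0}\Big\{\int_{-y}^0\overline u(x)\,dx+\max_{0\le v\le u^{max}}\big(tf(v)-yv\big)\Big\}.
\end{equation}
The minimum may be restricted to $y\le\Lambda t$. For an outgoing road, define $V$ through the substitution above. This is the Lax formula for the cumulative flux through an unobstructed boundary. The next proposition is the form of Newell's principle that we need.

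\begin{proposition}\label{prop:road}
On every road the following hold.
\begin{itemize}
\item[($i$)] $V(0)=0$ and $0\le V'\le F$. If $\overline u^\nu\to\overline u$ in $\Lloc$, then $V^\nu\to V$ locally uniformly and $(V^\nu)'\to V'$ in $\Lloc([0,+\infty))$.
\item[($ii$)] Every entropy solution satisfies $N\le V$ and, for a.e.\ $t$,
\begin{equation}\label{omega}
\omega(t)=\begin{cases}F&\text{if }N(t)<V(t),\\ V'(t)&\text{if }N(t)=V(t).\end{cases}
\end{equation}
In particular $\omega\ge V'$ a.e.
\end{itemize}
\end{proposition}

\begin{proof}
{\bf 1.} Set $L(\lambda)\doteq\max_v(f(v)-\lambda v)$. Then $L\in\mathbf C^{1,1}$, the maximizer is $-L'(\lambda)$, and $L''=0$ outside $[-\Lambda,\Lambda]$. For $t>0$ the inner maximum in~\eqref{V} equals $tL(y/t)$. As a function of $t$ it is nondecreasing and $F$-Lipschitz, and its second derivative is at most $C/t$.

Hence $0\le V'\le F$, and $V''\le C/t$ in the sense of distributions. The variation of $V'$ on compact subsets of $(0,+\infty)$ is therefore bounded independently of $\overline u$. The uniform convergence in ($i$) is clear from~\eqref{V}, and the convergence of the derivatives follows from Helly's theorem.

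\smallskip\noindent{\bf 2.} Let $U(t,x)\doteq N(t)+\int_x^0u(t,y)\,dy$. By~\eqref{div}, $U_t=f(u)$ and $U_x=-u$. Thus $U_t+\lambda U_x\le L(\lambda)$ a.e., for every $\lambda$. Integrating along segments we obtain
\begin{equation}\label{sub}
U(t,x)\le U(0,-y)+tL\Big(\frac{x+y}t\Big),\qquad t>0,\ x\le0,\ y\ge0 .
\end{equation}
The choice $x=0$ gives $N\le V$.

\smallskip\noindent{\bf 3.} Choose $x_\nu\uparrow0$ so that, for a.e.\ $t$, both $u(t,x_\nu-)$ and the mean of $u(t,\cdot)$ on $(x_\nu,0)$ converge to $u(t,0)$. Fix such a $t>0$.

Suppose $u(t,0)<\theta$. For large $\nu$, the minimal backward characteristic from $(t,x_\nu)$ has slope $\lambda_\nu=f'(u(t,x_\nu-))>0$, so it reaches the initial line. Along it $U$ grows at the rate $L(\lambda_\nu)$. In the limit,
\[
N(t)=U(0,-\lambda t)+tL(\lambda)\ge V(t),\qquad\lambda=f'(u(t,0)).
\]
Hence $N(t)<V(t)$ implies $u(t,0)\ge\theta$, that is, $\omega(t)=F$.

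Suppose $N(t)=V(t)$, and let $y=\lambda t\geq0$ be a minimizer in~\eqref{V}. By~\eqref{sub},
\[
\int_x^0u(t,\xi)\,d\xi\le t\big[L(\lambda+x/t)-L(\lambda)\big]=-L'(\lambda)|x|+o(|x|).
\]
Since $\lambda\ge0$, we get $u(t,0)\le-L'(\lambda)\le\theta$. Thus $\omega=g$ a.e.\ on $\{N=V\}$, and $g=V'$ a.e.\ on this set.
\end{proof}

We shall also need the following form of the stability established in~\cite{BN1}.

\begin{proposition}\label{prop:stab}
Fix $\eps>0$. Two $\eps$-solutions with the same turning fractions and initial queues satisfy
\[
\max_\ell\sup_{[0,t]}|N_\ell-\widetilde N_\ell|\le Ce^{Ct/\eps}\max_\ell\sup_{[0,t]}|V_\ell-\widetilde V_\ell|,
\]
where $C$ depends only on $m$, $n$ and the $c_i$.
\end{proposition}

\begin{proof}
Put $P_j(t)\doteq q_j(0)+\sum_i\int_0^{N_i(t)}a_{ji}(z)\,dz$, so that $q_j=P_j-N_j$. We claim that
\begin{align*}
N_i(t)&=\min_{0\le\tau\le t}\Big\{V_i(\tau)+\int_\tau^t\min\{F_i,c_is\}\Big\},\\
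N_j(t)&=\min_{0\le\tau\le t}\Big\{\min\{V_j(\tau),P_j(\tau)\}+F_j(t-\tau)\Big\}.
\end{align*}
The inequalities $\le$ follow from $N_\ell\le V_\ell$, $N_j\le P_j$ and~\eqref{buffer}. By~\eqref{omega}, equality holds at the last time $\tau\le t$ at which $N_i=V_i$, respectively $N_j=\min\{V_j,P_j\}$.

Let $D(t)\doteq\max_{i\in\I}\sup_{[0,t]}|N_i-\widetilde N_i|$ and $B(t)\doteq\max_\ell\sup_{[0,t]}|V_\ell-\widetilde V_\ell|$. The second formula gives $|N_j-\widetilde N_j|\le B+mD$, and hence $|s-\widetilde s|\le n(B+2mD)/\eps$. The first then gives $D(t)\le B(t)+C\eps^{-1}\int_0^t(B+D)$. Gronwall's lemma concludes the proof.
\end{proof}

\section{The vanishing buffer limit}\label{sec:lim}

\subsection{Compactness of the flux-traces}

\begin{definition}
A pair $(\omega,A)$ is \emph{resonant} if there is $j\in\OO$ such that $\sum_ia_{ji}\omega_i=\omega_j$ and $a_{ji}=0$ for at least one $i\in\I$.
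\end{definition}

\begin{theorem}\label{thm:main}
Let $\eps_\nu\to0$. Let $u^\nu$ be $\eps_\nu$-solutions, with arbitrary initial queues, whose data $(\overline u^\nu,a^\nu)$ converge in $\Lloc$ to $(\overline u,a)$. Then a subsequence converges in $\mathbf C([0,T];\Lloc)$, for every $T$, to an entropy solution $u$ of~\eqref{claw}.

Let $g,\omega,A$ be associated with $u$, and let $E$ be the set of times at which $(\omega(t),A(t))$ is resonant. Along this subsequence,
\[
g^\nu\to g\quad\text{in }\mathbf L^1([0,T]\setminus E),\qquad\qquad
g(t)=\RS(\omega(t),A(t))\quad\text{for a.e. }t\notin E .
\]
In particular, if $a$ is positive, then the flux-traces converge in $\mathbf L^1(0,T)$ and $u$ is an $\RS$-solution.
\end{theorem}

\begin{proof}
{\bf 1.} Ole\u{\i}nik's estimate and the equation make $(u^\nu)$ compact away from $t=0$ and $x=0$. In the region $|x|>\Lambda t$ the solutions are determined by the initial data, so they converge there by $\mathbf L^1$ contraction. Since they are uniformly bounded, a subsequence converges in $\mathbf C([0,T];\Lloc)$ to an entropy solution $u$. By~\eqref{div}, $N^\nu\to N$ locally uniformly.

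Fix a time $t_0>0$, not in $E$, with the following properties.
\begin{itemize}
\item It is a Lebesgue point of all $g_\ell$ and $V_\ell'$, and~\eqref{omega} holds at $t_0$.
\item For each $i$, either $g_i(t_0)=0$, or $N_i(t_0)$ is a Lebesgue point of all the $a_{ji}$.
\end{itemize}
Almost every $t_0\notin E$ has these properties, because $N_i'=0$ a.e.\ on the preimage under $N_i$ of a null set. Write
\[
w_\ell\doteq\omega_\ell(t_0),\qquad \alpha_{ji}\doteq a_{ji}(N_i(t_0)),\qquad\gamma\doteq\RS(w,\alpha),
\]
and let $\overline s$ be the level that defines $\gamma$.

Call a sequence of functions $e^\nu$ \emph{negligible} if
\[
\lim_{h\downarrow0}\ \limsup_{\nu\to\infty}\ \frac1h\int_{t_0}^{t_0+h}|e^\nu|\,dt=0 .
\]
Write $x^\nu\succeq y^\nu$ if $(y^\nu-x^\nu)^+$ is negligible, and $x^\nu\approx y^\nu$ if $x^\nu-y^\nu$ is negligible. The averages of $g^\nu_\ell$ tend to $g_\ell(t_0)$ in this iterated limit. Using $|x|=x+2x^-$, we deduce that for every constant $b$
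\begin{equation}\label{onesided}
g_\ell^\nu\succeq b\ \Longrightarrow\ g_\ell(t_0)\ge b,\qquad\qquad
g_\ell^\nu\succeq b\ge g_\ell(t_0)\ \Longrightarrow\ g^\nu_\ell\approx b .
\end{equation}

\smallskip\noindent{\bf 2.} We claim that
\begin{equation}\label{facts}
\omega_\ell^\nu\succeq w_\ell,\qquad g_\ell(t_0)\le w_\ell,\qquad
p_j^\nu\approx\sum_i\alpha_{ji}g_i^\nu,\qquad g_j(t_0)=\sum_i\alpha_{ji}g_i(t_0).
\end{equation}
If $N_\ell(t_0)<V_\ell(t_0)$, then $\omega^\nu_\ell=F_\ell=w_\ell$ near $t_0$ for large $\nu$. Otherwise Proposition~\ref{prop:road} gives $\omega_\ell^\nu\ge(V_\ell^\nu)'\approx w_\ell$. This proves the first relation. The second is immediate from the definition of $\omega_\ell$. Next, as $\nu\to\infty$,
\[
\int_{t_0}^{t_0+h}|a^\nu_{ji}(N^\nu_i)-\alpha_{ji}|\,g_i^\nu\,dt
=\int_{N^\nu_i(t_0)}^{N_i^\nu(t_0+h)}|a^\nu_{ji}-\alpha_{ji}|\,dz
\ \longrightarrow\ \int_{N_i(t_0)}^{N_i(t_0+h)}|a_{ji}-\alpha_{ji}|\,dz .
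\]
The last integral is $o(h)$ by the choice of $t_0$, which proves the third relation. The fourth follows from it, because $\dot q^\nu_j=p^\nu_j-g^\nu_j$ and $0\le q_j^\nu\le\eps_\nu M$.

\smallskip\noindent{\bf 3.} Put $G_i(s)\doteq\min\{w_i,c_is\}$. Let $\sigma\in[0,\overline s]$ be the smallest number such that $G_i(\sigma)=\gamma_i$ for all $i$. Then
\begin{equation}\label{strict}
\sum_i\alpha_{ji}G_i(b)<w_j\qquad\forall\,j\in\OO,\quad0\le b<\sigma .
\end{equation}
Indeed, suppose that~\eqref{strict} fails for some $j$ and $b$. Since $\sum_i\alpha_{ji}G_i(\overline s)\le w_j$, we have $G_i(b)=G_i(\overline s)$ whenever $\alpha_{ji}>0$. As $b<\overline s$, this common value is $w_i$, and so $\sum_i\alpha_{ji}w_i=w_j$. Moreover $G_i(b)<\gamma_i$ for some $i$, and for this index $\alpha_{ji}=0$. Thus $(w,\alpha)$ is resonant, contrary to $t_0\notin E$.

\smallskip\noindent{\bf 4.} We now prove the main estimate,
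\begin{equation}\label{key}
s^\nu\succeq\sigma .
\end{equation}
The set of $b\in[0,\sigma]$ such that $s^\nu\succeq b$ is closed and contains $0$. Let $b_0$ be its maximum, and suppose that $b_0<\sigma$. Choose $b\in(b_0,\sigma)$ so that no ratio $w_i/c_i$ lies in $(b_0,b]$. The incoming roads fall into two classes.

If $w_i\le c_ib_0$, then $g_i^\nu=\min\{\omega_i^\nu,c_is^\nu\}\succeq w_i$. By~\eqref{onesided} and~\eqref{facts}, $g_i^\nu\approx w_i=G_i(b)$.

If $w_i>c_ib$, then $g_i^\nu\le c_ib=G_i(b)$ on the set $S^\nu\doteq\{t:s^\nu(t)<b\}$.

By~\eqref{facts} and~\eqref{strict}, there are therefore $\delta>0$ and a negligible sequence $e^\nu\ge0$ such that
\[
\omega_j^\nu-p_j^\nu\ge\delta-e^\nu\qquad\text{a.e. on }S^\nu,\quad\forall\,j\in\OO .
\]
On $S^\nu$ we have $s^\nu<M$, so at least one queue is nonempty. Since $\dot q_j^\nu=0$ a.e.\ on $\{q_j^\nu=0\}$, it follows that
\[
\eps_\nu\dot s^\nu=\sum_{j:\,q_j^\nu>0}(\omega_j^\nu-p_j^\nu)\ge\delta-ne^\nu\qquad\text{a.e. on }S^\nu .
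\]
Integrate the derivative of $\eps_\nu\min\{s^\nu,b\}$ over $[t_0,t_0+h]$. This gives
\[
\delta\,\big|S^\nu\cap[t_0,t_0+h]\big|\le\eps_\nu M+n\int_{t_0}^{t_0+h}e^\nu\,dt .
\]
Hence the characteristic function of $S^\nu$ is negligible, and $s^\nu\succeq b$. This contradicts the maximality of $b_0$ and proves~\eqref{key}.

\smallskip\noindent{\bf 5.} By~\eqref{key}, $g_i^\nu\succeq\gamma_i$, and so $g_i(t_0)\ge\gamma_i$, for all $i$. We show that equality holds. If $\overline s=M$, then $\gamma_i=w_i$ by {\bf (A)}, and~\eqref{facts} suffices.

Let $\overline s<M$. By the maximality of $\overline s$, there is $j$ such that $\sum_i\alpha_{ji}G_i(s)$ equals $w_j$ at $s=\overline s$ and exceeds $w_j$ for $s>\overline s$. Hence there is $k\in\I$ with $\alpha_{jk}>0$ and $c_k\overline s<w_k$. By~\eqref{facts},
\[
\sum_i\alpha_{ji}g_i(t_0)=g_j(t_0)\le w_j=\sum_i\alpha_{ji}\gamma_i .
\]
Thus $g_k(t_0)=\gamma_k=c_k\overline s$, and $g_k^\nu\approx c_k\overline s$ by~\eqref{onesided}. Now $g_k^\nu\succeq\min\{w_k,c_ks^\nu\}$ and $w_k>c_k\overline s$, which forces $\overline s\succeq s^\nu$. Since $g_i^\nu\le c_is^\nu$, we get $g_i(t_0)\le\min\{w_i,c_i\overline s\}=\gamma_i$ for every $i$.

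In both cases $g(t_0)=\gamma$, which is~\eqref{LRS}, and $g_i^\nu\approx g_i(t_0)$. On the outgoing roads, $g_j^\nu\ge\min\{\omega_j^\nu,p_j^\nu\}\succeq\gamma_j$. Hence $g_j^\nu\approx g_j(t_0)$ as well.

\smallskip\noindent{\bf 6.} Let $\Phi$ be any weak-$*$ limit point of $|g^\nu-g|$ in $\mathbf L^\infty(0,T)$. By step 5, $\Phi(t_0)=0$ whenever $t_0$ is as in step 1 and is a Lebesgue point of $\Phi$. Thus $\Phi=0$ a.e.\ outside $E$, and $g^\nu\to g$ in $\mathbf L^1([0,T]\setminus E)$.
\end{proof}

\begin{corollary}\label{cor:net}
Consider a finite network whose roads are bounded intervals or half-lines. Suppose that each node has a constant distribution matrix and satisfies~\eqref{buffer}, with its own constants $c_i$ and $M$. Then the conclusions of Theorem~\ref{thm:main} hold, along a common subsequence, on every road and at every node.
\end{corollary}

\begin{proof}
Step 1 gives a subsequence that converges on every road. Let $D$ be the smallest length of a road. On a time interval shorter than $D/\Lambda$, the proof of Proposition~\ref{prop:road} involves only points at distance less than $D$ from the node. The remaining steps use only that proposition and~\eqref{buffer}. Since the theorem allows convergent initial densities and arbitrary initial queues, we may apply it on consecutive time intervals.
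\end{proof}

\begin{remark}\label{rem:res}\rm
On the resonant set the junction can keep a memory of its past. Let $m=n=2$, $f_\ell(u)=4u(1-u)$, $\overline u_\ell\equiv1/2$, $c_1=2$, $c_2=1$ and $M=2$, with an empty initial buffer. Then $V_\ell(t)=t$ and $\omega_\ell\equiv1$. Let $a_{31}\equiv1$, let $a_{32}(z)=1$ for $z<1$, and let $a_{42}(z)=1$ for $z\ge1$.

As long as $N_2<1$, we have $\eps\dot s=1-\min\{1,2s\}-\min\{1,s\}$, so $s$ decreases to $1/3$ on the time scale $\eps$. This phase ends at a time that tends to $3$. Afterwards $\eps\dot s=1-2s$, and $s$ increases only to $1/2$. Hence $g_2^\eps\to1/2$ for $t>3$, whereas $\RS_2=1$.

If instead $a_{42}\equiv1$, the buffer stays empty and $g_2^\eps\equiv1$. For $t>3$ the two limits have the same $(\omega,A)$ and different fluxes. So no rule of the form $g=\mathcal S(\omega,A)$ describes the limit for all nonnegative turning fractions.
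\end{remark}

\subsection{Convergence of the whole family}
We call $\overline u_\ell$ \emph{piecewise analytic} if every bounded interval splits into finitely many pieces, on each of which $\overline u_\ell$ agrees with a function analytic near the closure of the piece. Piecewise constant turning fractions are taken right continuous, with locally finitely many jumps.

\begin{theorem}\label{thm:conv}
Let $a$ be positive, and assume one of the following:
\begin{itemize}
\item[($i$)] $m=1$ or $n=1$;
\item[($ii$)] the fluxes are analytic near their domains, $\overline u$ is piecewise analytic, and $a$ is piecewise constant.
\end{itemize}
Then there is exactly one $\RS$-solution $u$ with datum $(\overline u,a)$. As $\eps\to0$, any $\eps$-solutions whose data tend to $(\overline u,a)$ in $\Lloc$ satisfy $u^\eps\to u$ in $\mathbf C([0,T];\Lloc)$ and $g^\eps\to g$ in $\mathbf L^1(0,T)$, for every $T$.
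\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main} and~\eqref{L1}, it suffices to show that two $\RS$-solutions $u,\widetilde u$ have the same cumulative fluxes. Denote their levels by $s(t)$ and $\widetilde s(t)$.

\smallskip\noindent{\bf 1.} Let $m=1$, and set
\[
H(z)\doteq\min\Big\{F_1,\ \min_j\frac{F_j}{a_{j1}(z)}\Big\},\qquad\Psi(z)\doteq\int_0^z\frac{d\zeta}{H(\zeta)}.
\]
We have $N_j=\int_0^{N_1}a_{j1}$. Hence, where $N_1<\widetilde N_1$, we have $N_\ell<\widetilde N_\ell\le V_\ell$ for all $\ell$. By~\eqref{omega}, on this set $g_1=H(N_1)$, while $\widetilde g_1\le H(\widetilde N_1)$. Thus $(\Psi(\widetilde N_1)-\Psi(N_1))^+$ is nonincreasing, and so it vanishes. By symmetry $N=\widetilde N$.

\smallskip\noindent{\bf 2.} Let $n=1$, and let $j$ denote the outgoing road. Put $D\doteq\sum_\ell|N_\ell-\widetilde N_\ell|$ and $d_\ell\doteq g_\ell-\widetilde g_\ell$. Recall that $d_\ell=0$ a.e.\ on $\{N_\ell=\widetilde N_\ell\}$. By symmetry, consider a time at which $N_j\ge\widetilde N_j$. Since $d_j=\sum_id_i$,
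\[
\dot D=2\sum_{i\in P}d_i,\qquad P\doteq\{i\in\I:N_i>\widetilde N_i\}.
\]
For $i\in P$ we have $\widetilde\omega_i=F_i$. So if $\widetilde s\ge s$, then $d_i\le0$ for $i\in P$.

If $\widetilde s<s$, then $d_i\ge0$ for $i\notin P$, because either $N_i=\widetilde N_i$ or $\omega_i=F_i$. Moreover $\widetilde g_j=\widetilde\omega_j$ by~\eqref{binding}. Then $d_j\le0$, because either $N_j=\widetilde N_j$ or $\widetilde\omega_j=F_j$. Hence $\sum_{i\in P}d_i\le d_j\le0$.

In both cases $\dot D\le0$, and so $D\equiv0$.

\smallskip\noindent{\bf 3.} Assume ($ii$). The sets definable from analytic functions on compact boxes form an o-minimal structure: every definable subset of the line is a finite union of points and intervals~\cite{vdD}. By~\eqref{V}, the $V_\ell$, and hence the $V'_\ell$, are definable on bounded intervals. Therefore:
\begin{itemize}
\item[{\bf (H)}] for every $t_0\ge0$, each affine combination of the $V_\ell'$ is either nonnegative a.e.\ or nonpositive a.e.\ on some interval $(t_0,t_0+h)$.
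\end{itemize}

Suppose that $N=\widetilde N$ on $[0,t_0]$. It suffices to extend this identity to a small interval $J=(t_0,t_0+h)$. Put $w_\ell(t)\doteq F_\ell$ if $N_\ell(t_0)<V_\ell(t_0)$, and $w_\ell(t)\doteq V_\ell'(t)$ otherwise. For small $h$, both solutions have the same constant matrix $(\alpha_{ji})$ on $J$, and both satisfy $\omega_\ell\ge w_\ell$ and $\int_{t_0}^tg_\ell\le\int_{t_0}^tw_\ell$. In particular,
\begin{equation}\label{rigid}
g_\ell\ge w_\ell\ \text{ a.e. on }J\quad\Longrightarrow\quad g_\ell=w_\ell\ \text{ a.e. on }J .
\end{equation}
By {\bf (H)}, we may shrink $J$ and relabel the roads so that $w_1/c_1\le\dots\le w_m/c_m$ a.e.\ on $J$. For $0\le k<m$ define
\[
\sigma_j^k\doteq\frac{w_j-\sum_{i\le k}\alpha_{ji}w_i}{\sum_{i>k}\alpha_{ji}c_i},\qquad\sigma^k\doteq\min_j\sigma_j^k .
\]
Shrink $J$ again, so that any two of the functions $w_i/c_i$, $\sigma_j^k$ are ordered a.e.\ on $J$.

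\smallskip\noindent{\bf 4.} We now determine $g$ on $J$. Suppose that $g_i=w_i$ for $i\le k$, where $k<m$; this is void for $k=0$. At a time when $s<M$, by~\eqref{binding} there is $j$ with
\[
w_j\le\omega_j=g_j\le\sum_{i\le k}\alpha_{ji}w_i+s\sum_{i>k}\alpha_{ji}c_i .
\]
Hence $s\ge\min\{\sigma^k,M\}$ a.e.\ on $J$. There are two cases.

If $\sigma^k\ge w_{k+1}/c_{k+1}$ on $J$, then $g_{k+1}\ge w_{k+1}$. Equality holds by~\eqref{rigid}, and we pass from $k$ to $k+1$.

Otherwise $\sigma^k=\sigma_j^k\le w_{k+1}/c_{k+1}<M$ on $J$, for a fixed $j$. Then $g_i\ge c_i\sigma^k$ for all $i>k$, and consequently $g_j\ge w_j$. By~\eqref{rigid} and the positivity of $\alpha$, $g_i=c_i\sigma^k$ for all $i>k$.

After at most $m$ steps, $g$ is expressed on $J$ in terms of $w$ and $\alpha$ alone. The same formulas hold for $\widetilde g$.
\end{proof}

\begin{remark}\rm
Analyticity was used only to verify {\bf (H)}. For constant initial densities the $V_\ell$ are linear, so {\bf (H)} holds for all fluxes satisfying {\bf (A)}. This is the case treated in~\cite{BNo}.
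\end{remark}

\begin{corollary}\label{cor:gen}
Assume that the fluxes are analytic. Let $\mathcal X$ be the complete metric space of all data, with the $\Lloc$ topology. For all data in a dense $G_\delta$ subset of $\mathcal X$, the family $u^\eps$ converges as $\eps\to0$, to a limit independent of the initial queues.
\end{corollary}

\begin{proof}
Fix a complete metric on $\mathbf C([0,+\infty);\Lloc)$. For $\xi\in\mathcal X$ and $\delta>0$, consider all $\eps$-solutions with $\eps<\delta$ and with data at distance less than $\delta$ from $\xi$. Let $o(\xi)$ be the limit of the diameter of this set as $\delta\downarrow0$.

The function $o$ is upper semicontinuous, so $\{o=0\}$ is a $G_\delta$ set. By Theorem~\ref{thm:conv}, it contains all piecewise constant data with positive $a$, and these are dense. If $o(\xi)=0$, the family $u^\eps$ with datum $\xi$ is Cauchy, uniformly in the initial queues.
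\end{proof}

\section{Nonexistence of the limit for a node\\ with two incoming and two outgoing roads}\label{sec:ex}

We now show that analyticity in Theorem~\ref{thm:conv} cannot be replaced by $\mathbf C^\infty$ regularity. By part ($i$) of that theorem, the junction below has the smallest possible number of roads. Let $\I=\{1,2\}$, $\OO=\{3,4\}$, and
\begin{equation}\label{ex}
f_\ell(u)=f(u)=4u(1-u),\qquad c_1=c_2=1,\qquad M=2,\qquad
\begin{pmatrix}a_{31}&a_{32}\\a_{41}&a_{42}\end{pmatrix}=\frac1{10}\begin{pmatrix}1&7\\9&3\end{pmatrix}.
\end{equation}
Denote by $f_-$ and $f_+$ the restrictions of $f$ to $[0,1/2]$ and $[1/2,1]$. The constant state
\[
u^*\doteq\big(f_-^{-1}(5/6),\ f_+^{-1}(5/6),\ f_+^{-1}(2/3),\ 1/2\big)
\]
is a stationary $\RS$-solution.

\begin{theorem}\label{thm:non}
Consider the junction~\eqref{ex}. For every integer $d\geq0$ there are $\mathbf C^\infty$ initial densities, equal to $u^*$ for large $|x|$ and arbitrarily close to $u^*$ in $\mathbf C^d$, such that the $\eps$-solutions with empty initial buffer satisfy
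\[
\liminf_{\eps\to0}N_1^\eps(1)<\limsup_{\eps\to0}N_1^\eps(1).
\]
In particular, $u^\eps$ has no limit in $\Lloc$ as $\eps\to0$.
\end{theorem}

The data will consist of infinitely many blocks, which reach the node at times accumulating at $t=0$. Each block transmits one bit of information and can be made to reverse it. For fixed $\eps$, the earliest blocks have almost no effect. This allows us to prescribe the final bit along a sequence of values of $\eps$.

\begin{proof}
{\bf 1.} \emph{The data.} Take $\overline u_2=u_2^*$ and $\overline u_4=u_4^*$. Then $V_2(t)=V_4(t)=t$, and $\omega_2=\omega_4=1$ for every entropy solution. Let $\phi,\psi\in\mathbf C^\infty([0,+\infty))$ vanish for $t\ge1$ and be small in $\mathbf C^1$, with $|\phi|,|\psi|\le1/20$. We can choose $\overline u_1,\overline u_3$ so that
\[
V_1'=\tfrac56+\phi,\qquad V_3'=\tfrac23+\psi .
\]
Indeed, let $v(t)\doteq f_-^{-1}(5/6+\phi(t))$, and consider the segments
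\[
x=(\tau-t)f'(v(t)),\qquad0\le\tau\le t .
\]
For $\phi$ small in $\mathbf C^1$ we have $\partial_t[(t-\tau)f'(v(t))]>0$, so these segments foliate the quadrant. Assigning the value $v(t)$ to each of them defines a smooth solution with trace $v<1/2$. Let $\overline u_1$ be its initial value. For this solution $\omega_1<1$, and~\eqref{omega} gives $V_1'=f(v)$.

Road $3$ is treated by reflection. The resulting densities are smooth, equal $u^*$ for large $|x|$, and tend to $u^*$ in $\mathbf C^d$ when $(\phi,\psi)\to0$ in $\mathbf C^{d+1}$.

\smallskip\noindent{\bf 2.} \emph{The limit dynamics.} Consider any $\RS$-solution with these data, and let $s(t)$ be its level. If $s\ge1$, then $9g_1+3g_2\ge9\cdot\frac{47}{60}+3>10$, which violates $g_4\le1$. Thus $g_1\le g_2=s<1$. Define the nonnegative functions
\[
X\doteq V_1-N_1,\quad Y\doteq V_3-N_3,\quad\alpha\doteq\frac{g_2-g_1}4,\quad\beta\doteq\frac{10-9g_1-3g_2}{15}.
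\]
If $X>0$, then $\omega_1=1$, and so $\alpha=0$. If $Y>0$, then $g_3<1=\omega_3$, so $g_4=1$ by~\eqref{binding}, and $\beta=0$. Moreover $g_1=\frac56-\alpha-\frac54\beta$ and $g_3=\frac23+2\alpha-\beta$. Therefore $X(0)=Y(0)=0$ and, a.e.,
\begin{equation}\label{sk}
\dot X=\phi+\alpha+\tfrac54\beta,\qquad\dot Y=\psi-2\alpha+\beta,\qquad\alpha X=\beta Y=0 .
\end{equation}
This is a Skorokhod problem in the quadrant with oblique reflection. We shall use repeatedly that $\dot X=0$ a.e.\ on $\{X=0\}$ and $\dot Y=0$ a.e.\ on $\{Y=0\}$.

\smallskip\noindent{\bf 3.} \emph{Cycles.} Let $h>0$ and $r\in\{1,2\}$. An \emph{$r$-cycle at scale $h$} consists of three consecutive time intervals, on which $(\phi,\psi)$ equals, in this order,
\[
(-h,2h)\,\chi,\qquad(0,-2h)\,\chi,\qquad\big(-(\tfrac52-r)h,\,0\big)\,\chi .
\]
Here $\chi\ge0$ is a fixed smooth bump, rescaled to have compact support in the interval and integral $1$. We compute the effect of each interval on the state $(x,y)$ at its beginning.

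On the first interval, \eqref{sk} gives $\alpha\le h\chi$ a.e. On $\{Y=0\}$ we then have $\beta=2\alpha-2h\chi\le0$, so $\beta=0$ a.e. Hence $2X+Y$ is constant, $\dot X=-h\chi$ on $\{X>0\}$, and
\[
(x,y)\mapsto\big((x-h)^+,\ y+2\min\{x,h\}\big).
\]

On the second interval, $\alpha+\frac54\beta=0$ a.e.\ on $\{X=0\}$, so $\alpha=0$ a.e. Hence
\[
(x,y)\mapsto\big(x+\tfrac54(2h-y)^+,\ (y-2h)^+\big).
\]

On the third interval, $\dot Y=-2\alpha\le0$ on $\{Y>0\}$, so $Y$ is nonincreasing. If $y=0$, then $Y\equiv0$ and $\beta=2\alpha$, and both $\alpha$ and $\beta$ vanish on $\{X>0\}$. Hence
\[
(x,0)\mapsto\big((x-(\tfrac52-r)h)^+,\ 0\big).
\]

Composing these maps, we see that a cycle never increases $Y$. It sends $(x,0)$ to $(x',0)$, where
\begin{equation}\label{cycle}
(x'-rh)^+\le(x-h)^+,\qquad\text{and}\qquad\frac{x'}{rh}=T_r\Big(\frac xh\Big)\quad\text{if }x\le h,
\end{equation}
with $T_r(z)\doteq\big(1-\frac5{2r}z\big)^+$. Both $T_1$ and $T_2$ map $[0,1]$ into itself and exchange $0$ and $1$.

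\smallskip\noindent{\bf 4.} \emph{Blocks.} Consider the four words
\[
\mathcal W\doteq\{(2,1),\ (2,1,1),\ (1,2),\ (1,2,1)\}.
\]
The \emph{block} $\mathbf r=(r_1,r_2,\dots)\in\mathcal W$ at scale $h$ consists of an $r_1$-cycle at scale $h$, followed by an $r_2$-cycle at scale $r_1h$, and so on. The product of the letters is always $2$. The block induces the map $T_{\mathbf r}\doteq\cdots\circ T_{r_2}\circ T_{r_1}$ on $[0,1]$. These maps have two properties:
\begin{itemize}
\item[(a)] every $T_{\mathbf r}$ permutes $\{0,1\}$;
\item[(b)] for every $z\in[0,1]$ there are $\mathbf r,\mathbf r'\in\mathcal W$ with $T_{\mathbf r}(z)=0$ and $T_{\mathbf r'}(z)=1$.
\end{itemize}
Property (a) is clear. For (b), if $z\le2/5$, then $T_2(z)\ge1/2$, so $T_{(2,1)}(z)=0$ and $T_{(2,1,1)}(z)=1$. If $z\ge2/5$, then $T_1(z)=0$, so $T_{(1,2)}(z)=1$ and $T_{(1,2,1)}(z)=0$.

Put $t_k\doteq1/(k+1)$ and $h_k\doteq\eta2^{-k}$, with $\eta>0$ small. Given a sequence $\varrho=(\mathbf r_k)_{k\ge1}$ in $\mathcal W$, place the block $\mathbf r_k$ at scale $h_k$ on $[t_k,t_{k-1}]$, using subintervals of equal length. On this interval, the derivatives of order $p$ of $\phi$ and $\psi$ are bounded by $C_p\eta\,2^{-k}k^{2p+2}$. Thus $\phi,\psi$ are smooth up to $t=0$. They tend to zero in every $\mathbf C^p$ as $\eta\to0$, uniformly in $\varrho$. Fix $\eta$ so small that step 1 applies and the data are as close to $u^*$ as required.

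For any $\RS$-solution, step 3 gives $Y(t_{k-1})\le Y(t_k)$. Since $Y(t_k)\to0$ as $k\to\infty$, we have $Y(t_k)=0$ for all $k$. The first relation in~\eqref{cycle} then gives $(X(t_{k-1})-h_{k-1})^+\le(X(t_k)-h_k)^+$, and so $X(t_k)\le h_k$ for all $k$. Hence
\begin{equation}\label{rec}
z_k\doteq X(t_k)/h_k\in[0,1],\qquad z_{k-1}=T_{\mathbf r_k}(z_k).
\end{equation}

\smallskip\noindent{\bf 5.} \emph{Choice of the words.} For the $\eps$-solution with the data given by $\varrho$ and with empty initial buffer, set
\[
Z^\eps(\varrho)\doteq\big(V_1(1)-N_1^\eps(1)\big)/\eta .
\]
Let $\mathbf r_1,\dots,\mathbf r_K$, a target $\zeta\in\{0,1\}$ and a number $\eps_0>0$ be given. We claim that there are $\eps<\eps_0$ and a longer list $\mathbf r_1,\dots,\mathbf r_{K'}$ such that
\begin{equation}\label{steer}
|Z^\eps(\varrho)-\zeta|<1/4\qquad\text{for every $\varrho$ that begins with }\mathbf r_1,\dots,\mathbf r_{K'} .
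\end{equation}

Complete the given list to four sequences that differ only in position $K+1$, where they take the four values in $\mathcal W$. By Theorem~\ref{thm:main}, there is a sequence $\eps_\nu\to0$ along which the four families converge to $\RS$-solutions. Their functions $V_\ell$ agree on $[0,t_{K+1}]$. By Proposition~\ref{prop:stab}, so do their cumulative fluxes, for each $\nu$. The four limits thus have the same value $z_{K+1}$.

By~\eqref{rec} and (b), one limit has $z_K=0$ and another has $z_K=1$. By (a), one of these two has $z_0=\zeta$. Call the corresponding sequence $\widehat\varrho$, and fix $\eps=\eps_\nu<\eps_0$ with $|Z^\eps(\widehat\varrho)-\zeta|<1/8$.

Changing the words of $\widehat\varrho$ beyond position $K'$ changes $V_1$ and $V_3$ by at most $C\eta2^{-K'}$ in the uniform norm. By Proposition~\ref{prop:stab}, for this fixed $\eps$ and for $K'>K$ large enough, it changes $Z^\eps$ by less than $1/8$. This proves~\eqref{steer}.

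Apply the claim repeatedly, with alternating targets and with $\eps_0\to0$. We obtain a single sequence $\varrho$ such that
\[
\liminf_{\eps\to0}Z^\eps(\varrho)\le\tfrac14,\qquad\limsup_{\eps\to0}Z^\eps(\varrho)\ge\tfrac34 .
\]
This is the asserted inequality. If $u^\eps$ converged in $\Lloc$, all the limits in Theorem~\ref{thm:main} would coincide, and $N_1^\eps(1)$ would converge.
\end{proof}

\end{document}
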